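\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restate-main}{Theorem~\ref{thm-main}}
\newtheorem*{restate-control}{Theorem~\ref{thm-control}}
\newcommand{\Forb}{\mathrm{Forb}^*}

\title{Scott's conjecture for all subdivisions of $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott conjectured that for every graph $H$, the class of graphs with no induced subdivision of $H$ is $\chi$-bounded. The conjecture is false in general. Among subdivisions $H$ of $K_4$, some are known to satisfy it and some to violate it. In this paper, we settle all the remaining cases: a subdivision of $K_4$ satisfies the conjecture if and only if two edges of $K_4$ with a common endpoint are left unsubdivided. The main step is a decomposition theorem whose cutsets are built from double stars. We use it to bound the chromatic number of the graphs in question in terms of the chromatic number of their balls of bounded radius.
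\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. A graph $G$ {\em contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$, and a class of graphs is {\em hereditary} if it is closed under taking induced subgraphs. We write $\chi(G)$ for the chromatic number of $G$, and $\omega(G)$ for its clique number. Following Gy\'arf\'as~\cite{Gya}, we call a hereditary class {\em $\chi$-bounded} if there is a function $f$ such that all its members $G$ satisfy $\chi(G)\leq f(\omega(G))$.

A {\em subdivision} of $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of length at least one. It is {\em proper} if all these paths are of length at least two. We denote by $\Forb(H)$ the class of graphs that contain no subdivision of $H$. Scott~\cite{Scott} proved that $\Forb(H)$ is $\chi$-bounded when $H$ is a forest, and he conjectured that the same holds for every $H$. Pawlik et al.~\cite{Pawlik} disproved this, and the problem became that of deciding which graphs $H$ satisfy the conjecture.

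Subdivisions of $K_4$ have received particular attention. They include two types of Truemper configuration, namely pyramids and wheels with three spokes. The following was known about them.

\begin{theorem}\label{thm-known}
The class $\Forb(H)$ is $\chi$-bounded when $H$ is one of the following:
\begin{itemize}
\item $K_4$ (Scott; see L\'ev\^eque, Maffray, and Trotignon~\cite{LMT});
\item $K_4$ with one edge subdivided once (Esperet and Trotignon~\cite{ET});
\item $K_4$ with two disjoint edges subdivided once each (Cameron, Sintiari, and Spirkl~\cite{CSiSp}).
\end{itemize}
\end{theorem}

\begin{theorem}\cite{CELO}\label{thm-negative}
Let $H$ be obtained from $K_4$ by subdividing each edge of a 4-cycle once. Then $\Forb(H)$ is not $\chi$-bounded.
\end{theorem}

In subsection~\ref{sec:results}, we state our classification, and in subsection~\ref{sec:results-control}, we state the theorem on which it rests and describe the method. Section~\ref{sec:prelim} contains notation and three lemmas. We prove a decomposition theorem in section~\ref{sec:decomp}, and we derive our results from it in section~\ref{sec:chi}.

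\subsection{Results: Subdivisions of $K_4$}\label{sec:results}

\begin{theorem}\label{thm-main}
Let $H$ be a subdivision of $K_4$. Then $\Forb(H)$ is $\chi$-bounded if and only if some two edges of $K_4$ with a common endpoint are unsubdivided in $H$.
\end{theorem}

The ``only if'' part is a consequence of Theorem~\ref{thm-negative}. Our contribution is the ``if'' part, in which the other four edges may be subdivided any number of times. The table below lists the eleven graphs obtained by subdividing each edge of $K_4$ at most once.

\begin{center}
\begin{tabular}{|l||c|l|}
\hline
graph formed by the subdivided edges & $\chi$-bounded & source\\
\hline\hline
none, $K_2$, $2K_2$ & yes & \cite{LMT,ET,CSiSp}\\
\hline
$P_3$, $P_4$, $K_{1,3}$, $K_3$, $K_3$ with a pendant edge & yes & this paper\\
\hline
$C_4$, $K_4$ minus an edge, $K_4$ & no & \cite{CELO}\\
\hline
\end{tabular}
\end{center}

\subsection{Results: Control by balls}\label{sec:results-control}

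For an integer $\ell\geq 3$, let $H_\ell$ be obtained from $K_4$ by keeping two edges with a common endpoint, and replacing each of the other four with a path of length $\ell$. Set $\mathcal{G}_\ell=\Forb(H_\ell)$.

A {\em ball of radius $\rho$} in $G$ is the set of all vertices at distance at most $\rho$ from some given vertex. We write $\chi^\rho(G)$ for the maximum chromatic number of a subgraph induced by such a ball. A hereditary class is {\em $\rho$-controlled} if there is a function $f$ such that all its members $G$ satisfy $\chi(G)\leq f(\chi^\rho(G))$. A theorem of Chudnovsky, Scott, and Seymour~\cite{CSS}, stated as Theorem~\ref{thm-lamps} below, implies that every $\rho$-controlled subclass of $\mathcal{G}_\ell$ is $\chi$-bounded. (See~\cite{Burling} for later work in this direction.) We supply the missing half.

\begin{theorem}\label{thm-control}
For every integer $\ell\geq 3$, the class $\mathcal{G}_\ell$ is $8\ell$-controlled.
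\end{theorem}

The closest earlier result of this kind is that of Scott and Seymour~\cite{Bananas}, who treated subdivisions of trees with parallel edges. For triangle-free graphs, control by balls can also be deduced from the theorem of Albrechtsen, Jacobs, Knappe, and Wollan~\cite{AJKW} on fat $K_4$-minors. That route fails in general, because such a minor may have triangles where a subdivision needs branch vertices.

Our strategy resembles the one that Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} used for classes defined by excluding Truemper configurations. They show that a connected set cannot attach to the rest of the graph in too spread-out a way, for otherwise it would complete a forbidden configuration. This yields cutsets that are cliques or double stars, and they bound the chromatic number along those cutsets. In our setting, a connected set cannot contain a tree that attaches to three independent parts of its boundary. The resulting cutsets are again built from double stars, and we color along them.

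To extract the double stars, we use the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{3tree}, in the manner introduced by Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}. Nested levellings, and Ramsey arguments like that of Lemma~\ref{lemma-array}, are familiar from~\cite{Scott,CSS,Bananas}. Lemma~\ref{lemma-glue} adapts an idea used to bound the asymptotic dimension of graphs of bounded treewidth~\cite{Asdim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and notation}

We identify a set of vertices with the subgraph that it induces. Thus, we speak of connected sets, of the components of a set $X$, and of $\chi(X)$. We denote by $N(X)$ the set of vertices outside $X$ that have a neighbor in $X$. Two disjoint sets are {\em complete} (resp.\ {\em anticomplete}) to each other if all (resp.\ none) of the possible edges between them are present. Two sets {\em touch} if they intersect or some edge joins them. Distances are measured in the whole graph $G$ unless stated otherwise. Note that $\omega(G)\leq\chi^\rho(G)$ for all $\rho\geq1$.

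A {\em double star} in a graph consists of two adjacent vertices and all their neighbors. It is included in a ball of radius two. A {\em tripod} is a subdivision of $K_{1,3}$. Its vertex of degree three is its {\em center}, and the paths from the center to the three leaves are its {\em legs}.

A {\em levelling} in $G$ is a sequence $(L_0,\dots,L_m)$ of pairwise disjoint sets such that $|L_0|=1$, every vertex of $L_i$ (with $i\geq1$) has a neighbor in $L_{i-1}$, and $L_i$ is anticomplete to $L_j$ whenever $|i-j|\geq2$.

An {\em extended strip decomposition} of a graph $G$ consists of a graph $F$, a partition of $V(G)$ into (possibly empty) sets $\eta(v),\eta(e),\eta(\Delta)$ indexed by the vertices $v$, edges $e$, and triangles $\Delta$ of $F$, and a nonempty set $\eta(e,v)\subseteq\eta(e)$ for each edge $e$ and each endpoint $v$ of $e$. We require that $\eta(e,v)$ be complete to $\eta(f,v)$ for all distinct edges $e,f$ incident with $v$. We also require that every other edge of $G$ between two different sets of the partition be of one of the following kinds:
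\begin{itemize}
\item an edge between $\eta(v)$ and $\eta(e,v)$, where $e$ is incident with $v$;
\item an edge between $\eta(\Delta)$ and $\eta(e,u)\cap\eta(e,v)$, where $e=uv$ is an edge of $\Delta$.
\end{itemize}
We use the three-in-a-tree theorem in the following form (see also~\cite{Majewski}).

\begin{theorem}\cite{3tree}\label{thm-3tree}
Let $t_1,t_2,t_3$ be distinct vertices of a connected graph $G$, and assume that no induced tree in $G$ includes all three. Then $G$ has an extended strip decomposition such that for each $i\in\{1,2,3\}$, some vertex $v_i$ of degree one in $F$, with incident edge $e_i$, satisfies $\eta(e_i,v_i)=\{t_i\}$.
\end{theorem}

\subsection{A few preliminary lemmas}

\begin{lemma}\label{lemma-three}
Let $\{y_1,y_2,y_3\}$ be a stable set, and let $B$ be a connected set, disjoint from it, in which each of $y_1,y_2,y_3$ has a neighbor. Then at least one of the following holds:
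\begin{itemize}
\item[(a)] $B\cup\{y_1,y_2,y_3\}$ includes an induced tripod with leaves $y_1,y_2,y_3$;
\item[(b)] at least two of the three pairs from $\{y_1,y_2,y_3\}$ are joined by an induced path whose interior is included in $B$ and anticomplete to the third vertex.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $B$ is minimal. If $|B|=1$, then (a) holds. Otherwise, fix distinct $u_1,u_2\in B$ such that $B\setminus\{u_1\}$ and $B\setminus\{u_2\}$ are connected. By minimality and symmetry, we may assume that $u_i$ is the only neighbor of $y_i$ in $B$, for $i\in\{1,2\}$. If one of $u_1,u_2$ is the only neighbor of $y_3$ in $B$, then a shortest path in $B$ between $u_1$ and $u_2$ yields (a). Otherwise, $B\setminus\{u_1\}$ yields a path between $y_2$ and $y_3$, and $B\setminus\{u_2\}$ yields a path between $y_1$ and $y_3$, as in (b).
\end{proof}

The graph $H_\ell$ has $4\ell$ vertices and $4\ell+2$ edges, and so subdividing each of its edges once produces a subgraph of $K_{4\ell+2,4\ell+2}$. Consequently, no graph in $\mathcal{G}_\ell$ contains a proper subdivision of $K_{4\ell+2,4\ell+2}$. Our next lemma is a tool for finding such subdivisions.

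\begin{lemma}\label{lemma-array}
For all positive integers $k,q,\mu$, there exists an integer $M=M(k,q,\mu)$ with the following property. Let $G$ be a graph with $\omega(G)\leq k$, and let $u_1,\dots,u_M,v_1,\dots,v_M\in V(G)$. For all $i,j$, let $Q_{ij}$ be an induced path of length at most $q$ from $u_i$ to $v_j$. Assume that $Q_{ij}$ and $Q_{i'j'}$ do not touch whenever $i\neq i'$ and $j\neq j'$. Then $G$ contains a proper subdivision of $K_{\mu,\mu}$.
\end{lemma}
\begin{proof}
We call $i$ the {\em row} and $j$ the {\em column} of $Q_{ij}$. Set $n=\max\{k,\mu\}$. By the product Ramsey theorem, if $M$ is large enough, then we can pass to $n+2$ rows and $n+2$ columns, renumbered $0,\dots,n+1$, so that the following hold:
\begin{itemize}
\item all the paths have the same length $p$, say $Q_{ij}=x_{ij}^0,\dots,x_{ij}^p$ with $x_{ij}^0=u_i$;
\item for $j<j'$, whether $x_{ij}^a$ and $x_{ij'}^b$ are equal, adjacent, or neither depends only on $(a,b)$;
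\item for $i<i'$, the same is true of $x_{ij}^a$ and $x_{i'j}^b$.
\end{itemize}
Since $Q_{00}$ and $Q_{11}$ are disjoint, we have that $p\geq1$. Since $\omega(G)\leq k$, two vertices in the same position on paths of one row (or of one column) are never adjacent.

A position $a\in\{0,\dots,p\}$ is {\em horizontal} if some $x_{ij}^a$ has a neighbor in another path of row $i$, and {\em vertical} if some $x_{ij}^a$ has a neighbor in another path of column $j$. Position $1$ is horizontal, and position $p-1$ is vertical. Fix a horizontal position $a$ and a vertical position $b$ with $|a-b|$ minimum, and let $R_{ij}$ be the subpath of $Q_{ij}$ between $x_{ij}^a$ and $x_{ij}^b$. Among the positions of $R_{ij}$, only $a$ is horizontal, and only $b$ is vertical.

We claim that no vertex $x_{ij}^c$ of $R_{ij}$ lies on another path of row $i$. Suppose otherwise. Comparing three columns, we see that this vertex is in position $c$ on every path of the row. The positions next to $c$ are then horizontal, and so minimality implies that $c=b$. But now $x_{ij}^b$ lies on every path of row $i$ and, since $b$ is vertical, some such vertex has a neighbor on a path of another row. Thus, two paths in different rows and different columns touch, a contradiction. Similarly, no vertex of $R_{ij}$ lies on another path of column $j$. An edge between $R_{ij}$ and $R_{ij'}$ (with $j\neq j'$) would have both its endpoints in position $a$, which is impossible, and the same goes for columns. So no two of the paths $R_{ij}$ touch.

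From now on, let $i,j\in\{1,\dots,\mu\}$. Since $a$ is horizontal, there exist a position $c$ and a column $j_0\in\{0,n+1\}$ such that $u_i'=x_{ij_0}^c$ is adjacent to $x_{ij}^a$ for all $i,j$. Similarly, there exist a position $d$ and a row $i_0\in\{0,n+1\}$ such that $v_j'=x_{i_0j}^d$ is adjacent to $x_{ij}^b$ for all $i,j$. The vertex $u_i'$ lies outside $R_{ij}$, and $x_{ij}^a$ is its only neighbor there. By hypothesis, it touches no $R_{i'j}$ with $i'\neq i$, and no $v_j'$. In particular, $u_1',\dots,u_\mu'$ are distinct; they are pairwise nonadjacent because they share a column and a position. The analogous statements hold for $v_1',\dots,v_\mu'$. Therefore, the vertices $u_i',v_j'$ and the paths $R_{ij}$ induce a proper subdivision of $K_{\mu,\mu}$.
\end{proof}

We now turn the absence of a tree into cutsets.

\begin{lemma}\label{lemma-split}
Let $G$ be a graph with $\chi^2(G)\leq k$. Let $K,A_1,A_2,A_3$ be pairwise disjoint sets such that $K$ is connected and $A=A_1\cup A_2\cup A_3$ is stable. Assume that no induced tree in $K\cup A$ has exactly one vertex in each of $A_1,A_2,A_3$. Then there exists a set $X\subseteq K$ with $\chi(X)\leq k(k^2+1)$ such that every component $K'$ of $K\setminus X$ satisfies both the following:
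\begin{itemize}
\item[(a)] $N(K')\cap K$ is covered by at most three double stars of $G[K\cup A]$;
\item[(b)] $K'$ is anticomplete to at least one of $A_1,A_2,A_3$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that every vertex of $A$ has a neighbor in $K$. We may also assume that $A_1,A_2,A_3$ are nonempty, for otherwise $X=\emptyset$ works. Let $G^+$ be obtained from $G[K\cup A]$ by adding new vertices $t_1,t_2,t_3$ and turning each $A_i\cup\{t_i\}$ into a clique. Then $G^+$ is connected, and all its edges that have an endpoint in $K$ are edges of $G$. An induced tree of $G^+$ through $t_1,t_2,t_3$ would have exactly one vertex in each $A_i$, and deleting its leaves $t_1,t_2,t_3$ would produce a forbidden tree. So we may fix $F,\eta,v_i,e_i$ as in Theorem~\ref{thm-3tree}, applied to $G^+$. The edges $e_1,e_2,e_3$ are distinct, for otherwise one of them would form a component of $F$, and $G^+$ would be disconnected.

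A vertex $v$ of $F$ is {\em internal} if its degree is at least two. For internal $v$, let $X_v$ be the union of the sets $\eta(e,v)$. Let $X$ be the set of vertices of $K$ that lie in some $X_v$. If $x\in K\cap\eta(e,v)$ and $w\in\eta(f,v)$ with $f\neq e$, then the double star of $G[K\cup A]$ defined by the edge $xw$ covers $K\cap X_v$. In particular, $\chi(K\cap X_v)\leq k$.

\begin{quote}\emph{(1) $\chi(X)\leq k(k^2+1)$.}\end{quote}
\begin{proof}[Proof of (1)]
Let $F'$ be the spanning subgraph of $F$ formed by the edges $e=uv$ such that both $\eta(e,u)$ and $\eta(e,v)$ intersect $K$. Since $\omega(G)\leq k$, the graph $F'$ has maximum degree at most $k$. So we can label its vertices with $k^2+1$ labels in such a way that vertices at distance one or two in $F'$ receive different labels. Assign each $x\in X$ to an internal vertex $v$ with $x\in X_v$. If adjacent vertices of $X$ are assigned to distinct vertices $u,w$, then they either lie in the same set $\eta(e)$, or they lie in sets $\eta(e,v)$ and $\eta(f,v)$. In both cases, $u$ and $w$ are at distance at most two in $F'$. Thus, $k$ colors per label suffice. This proves (1).
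\end{proof}

For $e\in E(F)$, let $S_e$ be the union of $\eta(e)$ and the sets $\eta(v)$, where $v$ ranges over the endpoints of $e$ of degree one. Let $K'$ be a component of $K\setminus X$. By the definition of an extended strip decomposition, one of the following holds:
\begin{itemize}
\item[(i)] for some edge $e$, the set $S_e$ includes $K'$ and all its neighbors in $G^+$;
\item[(ii)] $K'\subseteq\eta(v)$ for some internal $v$, and all neighbors of $K'$ in $G^+$ lie in $\eta(v)\cup X_v$;
\item[(iii)] $K'\subseteq\eta(\Delta)$ for some triangle $\Delta$, and each neighbor of $K'$ in $G^+$ lies in $\eta(\Delta)$, or in $\eta(e,u)\cap\eta(e,v)$ for some edge $e=uv$ of $\Delta$.
\end{itemize}
In each case, $N(K')\cap K$ is covered by at most three of the sets $X_v$, and so (a) holds.

Suppose that (b) fails, and for each $i$, fix $a_i\in A_i\cap N(K')$. The edges $a_1t_1,a_2t_2,a_3t_3$ form an induced matching in $G^+$. In particular, each $X_v$ contains at most one of $t_1,t_2,t_3$. If $a_i\in S_e$, then either $e=e_i$, or $t_i\in X_u$ for some internal endpoint $u$ of $e$. We associate with $i$ the endpoint $v_i$ in the former case, and $u$ in the latter. Different indices get different endpoints of $e$, and so no $S_e$ contains all of $a_1,a_2,a_3$. This rules out (i).

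Suppose that (iii) holds. Since $e_i$ is in no triangle, we have that $a_i\notin\eta(\Delta)$ for all $i$. Since $a_1,a_2,a_3$ are pairwise nonadjacent, they all lie in the same set $\eta(e)$, a contradiction.

So (ii) holds. Those $a_i$ that belong to $X_v$ lie in a single set $\eta(e,v)$, and so we may assume that $a_1\in\eta(v)$. Then $t_1\in X_v$, and hence $t_2\notin X_v$. It follows that $a_2\notin\eta(v)$, and so $a_2\in X_v$. Since $a_2$ is nonadjacent to $t_1$, we have that $a_2\in\eta(e_1)$. But $v$ is the only internal endpoint of $e_1$, and so $t_2\in X_v$, a contradiction.
\end{proof}

\section{A decomposition theorem for the class $\mathcal{G}_\ell$}\label{sec:decomp}

Throughout this section, $\ell\geq3$ is fixed. A {\em scaffold} in a graph $G$ consists of a levelling $(L_0,\dots,L_m)$ with $m\geq\ell+2$, a set $Y\subseteq L_{m-1}$, and sets $Z,B_1,B_2\subseteq L_m$ such that:
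\begin{itemize}
\item $Z,B_1,B_2$ are pairwise disjoint and anticomplete, and $B_1,B_2$ are connected;
\item every vertex of $Y$ has a neighbor in $B_1$ and a neighbor in $B_2$;
\item every vertex of $Z$ has a neighbor in $Y$.
\end{itemize}
We call $Z$ the {\em base} of the scaffold. It is the base that we decompose.

A {\em source} is a vertex of $L_{m-1-\ell}$. A {\em tail} is a walk $p_0,\dots,p_j$, with $\ell<j\leq2\ell$, such that $p_i\in L_{m-1-\ell+i}$ for $i<\ell$, $p_\ell\in Y$, and $p_i\in Z$ for $i>\ell$. The {\em cell} of a source $g$ is the set of last vertices of the tails that start at $g$. Thus, a cell is a subset of $Z$, and it is included in a ball of radius $2\ell$. Every vertex of $Z$ is the end of a tail of length $\ell+1$. Since $\ell+3\leq 2\ell$, it follows that every double star of $G[Z]$ is included in a cell.

For $K\subseteq Z$, set $\partial K=N(K)\cap Z$. For a positive integer $b$, a {\em $b$-region} is a connected set $K\subseteq Z$ for which there is a set of at most $b$ sources whose cells are disjoint from $K$ and together cover $\partial K$. Note that every component of $Z$ is a $b$-region.

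\begin{theorem}\label{thm-decomp}
For every positive integer $k$, there exist positive integers $b,c$ with the following property. Let $G\in\mathcal{G}_\ell$ satisfy $\chi^{8\ell}(G)\leq k$, and let $K$ be a $b$-region of a scaffold in $G$. Then there exists a nonempty set $X\subseteq K$ such that $\chi(X)\leq c$ and every component of $K\setminus X$ is a $b$-region.
\end{theorem}
\begin{proof}
With the notation of Lemma~\ref{lemma-array}, set
\[
s=k^{2\ell+1},\qquad n=3^s(3s+1),\qquad M=M(k,4\ell,4\ell+2),\qquad c=sk(k^2+1)+(3s+1)k.
\]
We take $b$ large enough, in terms of $k$ and $\ell$, for the two applications of Ramsey's theorem below.

Let $\Gamma$ be a set of sources witnessing that $K$ is a $b$-region. If $|\Gamma|<b$, then we take any cell that intersects $K$, we let $X$ be its intersection with $K$, and we are done. So assume that $|\Gamma|=b$. A tail is {\em full} if it starts in $\Gamma$ and ends in $\partial K$.

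\begin{quote}\emph{(1) Every full tail is an induced path of length $2\ell$, disjoint from $K$, and only its last vertex has a neighbor in $K$. Furthermore, for full tails $p_0,\dots,p_{2\ell}$ and $p_0',\dots,p_{2\ell}'$, if $p_i=p_j'$, then $i=j$, and if $p_i$ is adjacent to $p_j'$, then $|i-j|\leq1$.}\end{quote}
\begin{proof}[Proof of (1)]
No tail starts in $\Gamma$ and ends in $K$. Moreover, the first $\ell$ vertices of a tail have no neighbors in $L_m$. So a full tail is of length $2\ell$, it is disjoint from $K$, and only its last vertex has a neighbor in $K$.

Suppose that $p_i=p_j'$ with $j>i$, or that $p_i$ is adjacent to $p_j'$ with $j>i+1$. The definition of a levelling implies that $i\geq\ell$. Following the first tail up to $p_i$, and the second one from $p_j'$ on, we obtain a full tail of length less than $2\ell$, a contradiction. Taking the two tails to be equal, we see that full tails are induced paths. This proves (1).
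\end{proof}

By Ramsey's theorem, there is a large set $\Gamma'\subseteq\Gamma$ whose members are either pairwise at distance at most $4\ell+1$, or pairwise at distance more than $4\ell+1$. Consider the balls of radius $2\ell$ around the vertices of $\Gamma'$. In the former case, they are all included in one ball of radius $6\ell+1$, and in the latter, no two of them touch. In either case, their union has a proper $k$-coloring, which we now fix.

The {\em pattern} of a full tail that starts in $\Gamma'$ is the sequence of colors of its vertices. Let $\sigma_1,\dots,\sigma_s$ be all the sequences of $2\ell+1$ colors. For $g\in\Gamma'$ and $z\in\partial K$, we write $g\to_\sigma z$ if some full tail from $g$ to $z$ has pattern $\sigma$.

\begin{quote}\emph{(2) Let $g,g'\in\Gamma'$. If a full tail from $g$ to $z$ touches a full tail from $g'$ to $z'$, and both have pattern $\sigma$, then $g\to_\sigma z'$ or $g'\to_\sigma z$.}\end{quote}
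\begin{proof}[Proof of (2)]
Vertices in the same position on the two tails have the same color, and so they are nonadjacent. By (1), either the tails have the same vertex in some position, or the vertex in some position $i$ on one of them is adjacent to the vertex in position $i+1$ on the other. In both cases, we can switch from one tail to the other without changing the pattern. This proves (2).
\end{proof}

For $z\in\partial K$, let $T(z)$ be the set of all sources in $\Gamma$ whose cell contains $z$. A set $T\subseteq\Gamma'$ is {\em bad} if there exist a vertex $z\in\partial K$ with $T(z)=T$, distinct $g,g'\in T$, and a pattern $\sigma$ such that $g\to_\sigma z$ and $g'\to_\sigma z$.

\begin{quote}\emph{(3) There exists a set $\Gamma''\subseteq\Gamma'$ of size $n$ that has no bad subset.}\end{quote}
\begin{proof}[Proof of (3)]
Order $\Gamma'$ linearly. For each bad set $T$, choose $z,g,g',\sigma$ as above, and label $T$ with $(\alpha,\beta,\sigma)$, where $g$ and $g'$ are the $\alpha$-th and $\beta$-th elements of $T$. Give all other subsets of $\Gamma'$ the label $0$. By Ramsey's theorem, some $\Gamma^*\subseteq\Gamma'$ of size $2M+n$ has the property that for each $q\leq n$, all its $q$-element subsets have the same label. If all these labels are $0$, then any $n$ elements of $\Gamma^*$ will do. So suppose that all $q$-element subsets of $\Gamma^*$ have the label $(\alpha,\beta,\sigma)$.

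Fix pairwise disjoint sets $U,V,W\subseteq\Gamma^*$, with $|U|=|V|=M$ and $|W|=q-2$, such that for all $u\in U$ and $v\in V$, the $\alpha$-th and $\beta$-th elements of $W\cup\{u,v\}$ are $u$ and $v$. For each such pair, there is a vertex $z_{uv}$ with $T(z_{uv})=W\cup\{u,v\}$, and there are full tails of pattern $\sigma$ from $u$ and from $v$ to $z_{uv}$. Let $Q_{uv}$ be an induced path from $u$ to $v$ in the union of these two tails; its length is at most $4\ell$. If $u\neq u'$ and $v\neq v'$, then $u,v\notin T(z_{u'v'})$ and $u',v'\notin T(z_{uv})$, and so by (2), $Q_{uv}$ and $Q_{u'v'}$ do not touch. By Lemma~\ref{lemma-array}, $G$ contains a proper subdivision of $K_{4\ell+2,4\ell+2}$, contrary to the fact that $G\in\mathcal{G}_\ell$. This proves (3).
\end{proof}

For a set $I\subseteq\Gamma''$ and a pattern $\sigma$, set
\[
A(I,\sigma)=\{z\in\partial K\mid T(z)\subseteq\Gamma''\text{, and }g\to_\sigma z\text{ for some }g\in I\}.
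\]

\begin{quote}\emph{(4) Let $I_1,I_2,I_3\subseteq\Gamma''$ be pairwise disjoint, let $\sigma$ be a pattern, and set $A_i=A(I_i,\sigma)$. Then $A_1,A_2,A_3$ are pairwise disjoint, their union $A$ is stable, and no induced tree in $K\cup A$ has exactly one vertex in each of them.}\end{quote}
\begin{proof}[Proof of (4)]
By (3), for each $z\in A$, only one source $g\in\Gamma''$ satisfies $g\to_\sigma z$. So $A_1,A_2,A_3$ are pairwise disjoint. All vertices of $A$ have the same color, and so $A$ is stable.

Suppose that an induced tree in $K\cup A$ has exactly one vertex $z_i$ in each $A_i$. Let $P_i$ be a full tail of pattern $\sigma$ from some $g_i\in I_i$ to $z_i$, and let $y_i$ be its vertex in $Y$. By (2) and the previous paragraph, no two of $P_1,P_2,P_3$ touch. In particular, $\{y_1,y_2,y_3\}$ is stable. By (1), adding to our tree the subpath of each $P_i$ between $y_i$ and $z_i$ produces an induced tree. Hence, $Z\cup\{y_1,y_2,y_3\}$ includes an induced tripod $S$ with leaves $y_1,y_2,y_3$, all of whose legs are of length at least $\ell$. Let $x$ be its center.

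For distinct $i,j$, let $R_{ij}$ be the union of the subpath of $P_i$ between $y_i$ and $g_i$, an induced path between $g_i$ and $g_j$ with interior in $L_0\cup\dots\cup L_{m-2-\ell}$, and the subpath of $P_j$ between $g_j$ and $y_j$. Then $R_{ij}$ is an induced path of length more than $\ell$. Its interior is anticomplete to $L_m$ and to the third vertex of $\{y_1,y_2,y_3\}$.

We now apply Lemma~\ref{lemma-three} to $B_1$ and to $B_2$. Suppose first that one of them yields a tripod $S'$, with center $w$. Then $S\cup S'\cup R_{12}$ induces a subdivision of $K_4$ with branch vertices $x,w,y_1,y_2$, in which the path between $x$ and $w$ passes through $y_3$. All its paths are of length at least $\ell$, except possibly the two from $w$ to $y_1$ and $y_2$. So it is a subdivision of $H_\ell$, a contradiction.

Thus, outcome (b) of Lemma~\ref{lemma-three} holds for both sets, and we can choose different pairs for the two of them. By symmetry, we may assume that $B_1$ yields a path $Q$ between $y_1$ and $y_3$, and that $B_2$ yields a path $Q'$ between $y_2$ and $y_3$. Then $S\cup Q\cup Q'\cup R_{12}$ induces a subdivision of $K_4$ with branch vertices $x,y_1,y_2,y_3$. All its paths are of length at least $\ell$, except possibly $Q$ and $Q'$, which have a common endpoint. This is again a subdivision of $H_\ell$, a contradiction. This proves (4).
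\end{proof}

We now deal with the patterns one at a time.

\begin{quote}\emph{(5) For each $j\in\{0,\dots,s\}$, there exists a set $X_j\subseteq K$ with $\chi(X_j)\leq jk(k^2+1)$ such that for every component $K'$ of $K\setminus X_j$, the set $N(K')\cap K$ is covered by at most $3j$ cells, and some $I\subseteq\Gamma''$ of size $n/3^j$ has the property that $K'$ is anticomplete to $A(I,\sigma_1)\cup\dots\cup A(I,\sigma_j)$.}\end{quote}
\begin{proof}[Proof of (5)]
Set $X_0=\emptyset$. Given $X_j$ with $j<s$, consider a component $K'$ of $K\setminus X_j$ and its set $I$. Partition $I$ into three sets $I_1,I_2,I_3$ of equal size. By (4), we may apply Lemma~\ref{lemma-split} to $K'$ and the sets $A(I_i,\sigma_{j+1})$. Let $X_{j+1}$ be the union of $X_j$ and the sets so obtained for all $K'$. These sets are pairwise anticomplete, and so $k(k^2+1)$ new colors suffice for all of them. Every double star of $G[Z]$ is included in a cell, and so each new component needs at most three new cells. For its set, we take the $I_i$ given by Lemma~\ref{lemma-split}(b). This proves (5).
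\end{proof}

Let $K'$ be a component of $K\setminus X_s$, and let $I$ be as in (5), so that $|I|=3s+1$. Every $z\in\partial K$ with $T(z)\subseteq I$ belongs to $A(I,\sigma)$ for some $\sigma$, and therefore has no neighbor in $K'$. So the cells of $\Gamma\setminus I$ cover $N(K')\cap\partial K$. Choose at most $3s$ cells that cover $N(K')\cap K$, and one further cell that intersects $K'$. Let $X(K')$ be the set of vertices of $K'$ that lie in the chosen cells. Then $\Gamma\setminus I$, together with the sources of the chosen cells, witnesses that every component of $K'\setminus X(K')$ is a $b$-region.

Finally, let $X$ be the union of $X_s$ and all the sets $X(K')$. Clearly, $X$ is nonempty. The sets $X(K')$ are pairwise anticomplete, and each of them is $(3s+1)k$-colorable. So $\chi(X)\leq c$, and $X$ is as required.
\end{proof}

\section{$\chi$-Boundedness}\label{sec:chi}

In subsection~\ref{sec:control}, we color along the decomposition and prove Theorem~\ref{thm-control}. In subsection~\ref{sec:main}, we prove Theorem~\ref{thm-main}.

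\subsection{Class $\mathcal{G}_\ell$}\label{sec:control}

A {\em forest partition} of a set $Z\subseteq V(G)$ is a partition of $Z$ into (possibly empty) sets $X_t$, indexed by the nodes of a rooted forest, such that $X_t$ is anticomplete to $X_{t'}$ whenever neither of $t,t'$ is an ancestor of the other. Here, a node counts as its own ancestor and its own descendant. The {\em boundary} $D_t$ of a node $t$ is the set of vertices that lie in the set of a proper ancestor of $t$ and have a neighbor in the set of a descendant of $t$.

\begin{lemma}\label{lemma-glue}
Let $G$ be a graph with $\chi^{2r}(G)\leq k$. Let $Z\subseteq V(G)$ have a forest partition such that $\chi(X_t)\leq c$ for all $t$, and no boundary has $b+1$ vertices that are pairwise at distance more than $r$. Then $\chi(Z)\leq f(b)$, where $f(0)=c$ and $f(b)=2(f(b-1)+bk)$ for $b\geq1$.
\end{lemma}
\begin{proof}
We proceed by induction on $b$. If $b=0$, then the sets $X_t$ are pairwise anticomplete, and we are done. So assume that $b\geq1$.

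Working down from the roots, we declare certain nodes to be {\em heads}. Every root is a head. Any other node $t$ is a head if $D_t\cap D_h=\emptyset$, where $h$ is the nearest proper ancestor of $t$ that is a head; we then call $h$ the {\em predecessor} of $t$. For a head $h$, let $F_h$ be the subtree formed by the nodes whose nearest ancestor among the heads is $h$, and let $Z_h$ be the union of their sets.

If $h$ is the predecessor of a head $t$, then $D_t\cap D_h=\emptyset$, and so $D_t\subseteq Z_h$. Thus, for distinct heads $h,h'$, the sets $Z_h$ and $Z_{h'}$ are anticomplete unless one of $h,h'$ is the predecessor of the other. We can therefore alternate between two palettes, and it suffices to show that $\chi(Z_h)\leq f(b-1)+bk$ for every head $h$.

Let $U$ be the set of vertices at distance at most $r$ from $D_h$. Take a maximal subset of $D_h$ whose members are pairwise at distance more than $r$. It has at most $b$ members, and the balls of radius $2r$ around them cover $U$. So $\chi(U)\leq bk$. The sets $X_t\setminus U$, with $t\in V(F_h)$, form a forest partition of $Z_h\setminus U$. In it, the boundary of $h$ is empty, and the boundary of any other node $t$ is included in $D_t\setminus U$. Such a node $t$ is not a head, and so $D_t$ contains a vertex of $D_h$. That vertex is at distance more than $r$ from all of $D_t\setminus U$. Consequently, no new boundary has $b$ vertices that are pairwise at distance more than $r$, and the induction hypothesis gives $\chi(Z_h\setminus U)\leq f(b-1)$.
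\end{proof}

\begin{lemma}\label{lemma-base}
For all integers $\ell\geq3$ and $k\geq1$, there exists an integer $c^*$ such that if $G\in\mathcal{G}_\ell$ and $\chi^{8\ell}(G)\leq k$, then the base $Z$ of every scaffold in $G$ satisfies $\chi(Z)\leq c^*$.
\end{lemma}
\begin{proof}
Let $b,c$ be as in Theorem~\ref{thm-decomp}. We construct a forest partition of $Z$ whose nodes are $b$-regions. The roots are the components of $Z$. To a node $K$, we assign the set $X$ given by Theorem~\ref{thm-decomp}, and the children of $K$ are the components of $K\setminus X$. The boundary of the node $K$ is $\partial K$. It is covered by at most $b$ cells, and any two vertices of one cell are at distance at most $4\ell$. The result now follows from Lemma~\ref{lemma-glue}, with $r=4\ell$.
\end{proof}

We can now prove Theorem~\ref{thm-control}, which we first restate.

\begin{restate-control}
For every integer $\ell\geq 3$, the class $\mathcal{G}_\ell$ is $8\ell$-controlled.
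\end{restate-control}
\begin{proof}
Fix $G\in\mathcal{G}_\ell$, and set $k=\chi^{8\ell}(G)$. Let $c^*$ be as in Lemma~\ref{lemma-base}, and let $t$ be twice the Ramsey number $R(k+1,6)$.

Let $G_1$ be a component of $G$ of maximum chromatic number. Given $G_i$, with $i\leq t$, partition its vertices into levels $L_0^i,L_1^i,\dots$ according to their distance in $G_i$ from some fixed vertex. Some level $L_{m_i}^i$ has a component $G_{i+1}$ with $\chi(G_{i+1})\geq\chi(G_i)/2$. Set $W=V(G_{t+1})$. Then $\chi(G)\leq2^t\chi(W)$, and it suffices to bound $\chi(W)$ in terms of $k$ and $\ell$. We may assume that $\chi(W)>k$, and consequently, that $m_i>8\ell$ for all $i$.

Set $C_i=L_0^i\cup\dots\cup L_{m_i-2}^i$. Then $C_1,\dots,C_t$ are connected, and $C_1,\dots,C_t,W$ are pairwise anticomplete. For each $v\in W$ and each $i$, fix a neighbor $y_i(v)\in L_{m_i-1}^i$ of $v$. Note that $y_i(v)$ is anticomplete to $C_j$ for all $j<i$. We define two kinds of subsets of $W$:
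\begin{itemize}
\item for $i<j<j'$, let $W_{i,j,j'}$ be the set of all $v\in W$ such that $y_i(v)$ has a neighbor in $C_j$ and a neighbor in $C_{j'}$;
\item for a six-element set $I\subseteq\{1,\dots,t\}$, let $W_I$ be the set of all $v\in W$ such that for all distinct $i,j\in I$, the vertex $y_i(v)$ is anticomplete to $C_j\cup\{y_j(v)\}$.
\end{itemize}

\begin{quote}\emph{(1) The sets $W_{i,j,j'}$ and $W_I$ cover $W$.}\end{quote}
\begin{proof}[Proof of (1)]
Suppose that $v\in W$ belongs to no $W_{i,j,j'}$. Join indices $i<j$ by an edge whenever $y_i(v)$ has a neighbor in $C_j$. Each index is joined to at most one larger index. So the resulting graph is a forest, and it has a stable set of size $t/2$. Since $\omega(G)\leq k$, six of the corresponding vertices $y_i(v)$ are pairwise nonadjacent. This proves (1).
\end{proof}

\begin{quote}\emph{(2) Each set $W_I$ satisfies $\chi(W_I)\leq3k$.}\end{quote}
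\begin{proof}[Proof of (2)]
Suppose otherwise. Then $W_I$ cannot be covered by three balls of radius $8\ell$, and so it has four vertices that are pairwise at distance more than $8\ell$. Assign the six indices in $I$ bijectively to the six pairs of these vertices. For a pair $v,v'$ with index $i$, take an induced path between $y_i(v)$ and $y_i(v')$ with interior in $C_i$, and extend it to $v$ and $v'$. By the definition of $W_I$, and since the four vertices are far apart, the six paths induce a subdivision of $K_4$. All six are of length more than $\ell$, contrary to the fact that $G\in\mathcal{G}_\ell$. This proves (2).
\end{proof}

Each $W_{i,j,j'}$ is the base of a scaffold, with levelling $(L_0^i,\dots,L_{m_i}^i)$, with $Y=\{y_i(v)\mid v\in W_{i,j,j'}\}$, and with $B_1=C_j$ and $B_2=C_{j'}$. So Lemma~\ref{lemma-base}, (1), and (2) imply that $\chi(W)\leq\binom{t}{3}c^*+3k\binom{t}{6}$.
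\end{proof}

\subsection{Subdivisions of $K_4$}\label{sec:main}

We need a definition from~\cite{CSS}. Let $T$ be a rooted tree on at least two vertices. Give each vertex $v$ a positive integer height $w(v)$ so that parents are higher than their children, some vertex has height $1$, and no height other than $1$ is repeated. Let $J$ be a set of positive integers, none exceeding the height of the root, such that $J\cap w(V(T))=\{1\}$. For each $j\in J$, add a new vertex $x_j$, adjacent to every $v\in V(T)$ that has a parent $u$ with $w(v)\leq j<w(u)$. The resulting graph is a {\em lamp}.

The next statement combines two results of Chudnovsky, Scott, and Seymour: their reduction from $\rho$-controlled to $2$-controlled classes, and their theorem on trees of lamps in $2$-controlled classes.

\begin{theorem}\cite{CSS}\label{thm-lamps}
Let $\rho\geq2$ and $\mu\geq1$ be integers, let $Q$ be a lamp, and let $\mathcal{G}$ be a $\rho$-controlled hereditary class. If no graph in $\mathcal{G}$ contains $Q$ or a proper subdivision of $K_{\mu,\mu}$, then $\mathcal{G}$ is $\chi$-bounded.
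\end{theorem}

\begin{lemma}\label{lemma-lamp}
For every integer $\ell\geq3$, some lamp contains a subdivision of $H_\ell$.
\end{lemma}
\begin{proof}
Let $T$ be a tripod with legs of length $2\ell$, rooted at its center $d$, and let $a_1,a_2,a_3$ be the midpoints of the legs. Give height $1$ to the leaves of the first two legs. Give all other vertices distinct even heights, in such a way that vertices closer to $d$ are higher. Set $j=1+\max\{w(a_1),w(a_2),w(a_3)\}$ and $J=\{1,j\}$. In the resulting lamp, the neighbors of $x_j$ are $a_1,a_2,a_3$, and the neighbors of $x_1$ are the two leaves of height $1$. Now delete the vertices of the third leg that lie below $a_3$. What remains is a subdivision of $K_4$ with branch vertices $d,x_j,a_1,a_2$. Apart from the edges $x_ja_1$ and $x_ja_2$, its paths are of length $\ell$, $\ell$, $\ell+1$, and $2\ell+2$.
\end{proof}

\begin{restate-main}
Let $H$ be a subdivision of $K_4$. Then $\Forb(H)$ is $\chi$-bounded if and only if some two edges of $K_4$ with a common endpoint are unsubdivided in $H$.
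\end{restate-main}
\begin{proof}
Suppose first that two edges with a common endpoint are unsubdivided. Fix $\ell\geq3$ large enough for $H_\ell$ to be a subdivision of $H$. Then $\Forb(H)\subseteq\mathcal{G}_\ell$. By Theorem~\ref{thm-control}, $\mathcal{G}_\ell$ is $8\ell$-controlled. No graph in $\mathcal{G}_\ell$ contains the lamp from Lemma~\ref{lemma-lamp} or a proper subdivision of $K_{4\ell+2,4\ell+2}$. So by Theorem~\ref{thm-lamps}, $\mathcal{G}_\ell$ is $\chi$-bounded, and hence so is $\Forb(H)$.

Suppose now that the unsubdivided edges form a matching. Then all edges of some 4-cycle of $K_4$ are subdivided, and so $H$ is a subdivision of the graph $H'$ from Theorem~\ref{thm-negative}. Thus, $\Forb(H')\subseteq\Forb(H)$, and $\Forb(H)$ is not $\chi$-bounded.
\end{proof}

\end{document}
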